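\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bo}{\mathbf{0}}

\begin{document}

\title{Salem numbers via bounded interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKee and Smyth showed that every Salem number arises from at least one of four kinds of interlacing pair. We show that one kind always suffices, with an explicit bound for the roots of the pair. We then determine which sets of Salem numbers arise from pairs with bounded roots: they are exactly the sets that lie, with finitely many exceptions, in finitely many lacunary families attached to Pisot numbers. As a consequence, a criterion of Rubin for Salem numbers below the smallest Pisot number holds on the whole range. The members of such a set are exponentially close to Pisot numbers. Finally we prove Boyd's conjecture on limit points under a weaker, mean-square, hypothesis.
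\end{abstract}

\maketitle

\section{Introduction}

Consider a real algebraic integer greater than $1$ whose other conjugates lie in the closed unit disc. It is a \emph{Pisot number} if none of them is on the unit circle, and a \emph{Salem number} otherwise. We write $S$ and $T$ for the sets of Pisot and Salem numbers. R.~Salem proved that $S$ is closed and that each of its points is a limit point of $T$ (see \cite{Sa}). Boyd \cite[p.~327]{Bo} conjectured that $T$ has no other limit points.

In \cite{MS}, McKee and Smyth constructed Salem numbers from pairs of polynomials whose roots interlace on the unit circle, and showed that certain explicit sequences of these numbers tend to Pisot numbers. They also proved that every Salem number has at least one of four types, I--IV, according to the kind of interlacing that produces it \cite[Theorem 7.3]{MS}. That theorem does not say which type occurs, nor how large the real roots of the pair have to be.

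Here we address both points. Every Salem number $\tau$ is of type IV, by means of a pair whose roots are less than $9d(\tau+1)^2$, where $d$ is the degree of $\tau$ (Theorem \ref{T:typeIV}). Our main result (Theorem \ref{T:main}) says that a set of Salem numbers can be produced by pairs with bounded roots if and only if its minimal polynomials have cyclotomic multiples of bounded length. This happens if and only if all but finitely many of its members are roots of polynomials $F(z,z^{n_1},\dots,z^{n_k})$, with $F$ taken from a finite list of polynomials of a special shape. Below any given bound, the theorem applies to all Salem numbers of types I, II and III, and to all those given by the direct constructions of \cite{MS} (Theorem \ref{T:constructions}). The closest earlier result is due to Rubin \cite{Ru}, and is confined to Salem numbers below the smallest Pisot number, $1.3247\ldots$.

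The members of such a set are exponentially close, in terms of their degrees, to Pisot numbers (Theorem \ref{T:close}). For the conclusion that all limit points are Pisot numbers, square-root cancellation in the power sums of the conjugates is enough (Theorem \ref{T:meansquare}). We do not prove Boyd's conjecture in full.

We need a few conventions. A \emph{cyclotomic polynomial} is a monic integer polynomial, possibly $1$, all of whose roots are roots of unity. A \emph{Salem polynomial for $\tau\in T$} is the product of the minimal polynomial of $\tau$ and a cyclotomic polynomial. A \emph{Pisot polynomial for $\theta\in S$} is the product of the minimal polynomial of $\theta$ and a power of $z$. The \emph{length} of a polynomial is the sum of the moduli of its coefficients, and $A^*(z)=z^{\deg A}A(1/z)$.

The paper is arranged as follows. In \S\ref{S:bounded} we recall the interlacing constructions and state the main theorem. Section \ref{S:typeIV} treats type IV. In \S\ref{S:heights} we pass from interlacing to short polynomials, in \S\ref{S:families} from short polynomials to families, and in \S\ref{S:converse} from families back to interlacing. Limit points are the subject of \S\ref{S:limits}. We compare our results with earlier work in \S\ref{S:comparison}, and say in \S\ref{S:final} what remains open.

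We write $\T$ for the unit circle and $\D$ for the open unit disc. Integrals over $\T^k$ are taken with respect to Haar probability measure, and $m(F)=\int_{\T^k}\log|F|$.

\section{Bounded interlacing}\label{S:bounded}

\subsection{The constructions of McKee and Smyth}\label{SS:MS}
Let $P$ and $Q$ be coprime integer polynomials of equal degree, with positive leading coefficients, one reciprocal and the other antireciprocal. Following \cite[\S2]{MS}, we call $Q/P$ an \emph{interlacing quotient} in each of three cases.
\begin{itemize}
\item[CC:] The roots of $P$ and $Q$ are simple, lie on $\T$, and alternate there.
\item[CS:] The roots of $P$ lie on $\T$ except for a pair $\sigma^{\pm1}$ with $\sigma>1$, the roots of $Q$ lie on $\T$, and $z^2-1$ divides $Q$. The roots are simple except perhaps at $1$, and they alternate on $\T\setminus\{1\}$.
\item[SS:] The roots are simple. Each of $P$ and $Q$ has just two roots off $\T$, both real and positive, and the other roots alternate on $\T$. The quotient has \emph{type $1$} if the largest real root of $PQ$ belongs to $P$, and \emph{type $2$} otherwise.
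\end{itemize}
We always take $P$ monic, and we let $N$ be the leading coefficient of $Q$. Put $t=z+2+1/z$. The partial fraction expansion of \cite[\S2.5]{MS} then reads
\begin{equation}\label{E:G}
G:=\frac{zQ(z)}{(z^2-1)P(z)}=\sum_i\frac{\lambda_i}{t-t_i},\qquad \sum_i\lambda_i=N.
\end{equation}
The poles $t_i$ lie in $[0,4]$, apart from a single pole $t_*>4$ in the cases CS and SS. All the $\lambda_i$ are positive, except that the residue at $t_*$ is negative for type $2$.

The \emph{direct constructions} of \cite{MS} use the equation $G=1$ (Theorems 3.1, 5.1 and 5.2 there), and the equations
\begin{equation}\label{E:product}
(G_1-1)(G_2-1)=1/t,\qquad G_1G_2=1/t
\end{equation}
for two CC-interlacing quotients (Theorem 3.2 there). Under a condition at $t=4$, which for type $2$ is $G(4+)<1$, the nonzero solutions $z$ are the conjugates of one Salem number or quadratic Pisot number, together with some roots of unity.

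The four types come from the equation $G=2/t$ with $Q$ also monic, that is, from
\begin{equation}\label{E:types}
\frac{Q(z)}{(z-1)P(z)}=\frac2{z+1}.
\end{equation}
Suppose that the nonzero solutions are the conjugates of $\tau\in T$ and some roots of unity. Then $\tau$ has \emph{type} I, II, III or IV according as $Q/P$ is CC, CS, SS of type $1$ or SS of type $2$.

Let $\cI$ be the set of Salem numbers that are given by a direct construction or have type I, II or III.

\subsection{Three measures of size}
The \emph{shortness} of $\tau\in T$ is the least length of a Salem polynomial for $\tau$ \cite{MS2}.

Let $\tau$ have degree $d$, and let $r$ be the minimal polynomial of the totally real number $y=\tau+1/\tau$. Define $\iota(\tau)$ to be the least positive leading coefficient of an integer polynomial $s$ of degree $d/2-1$ that has a root strictly between any two consecutive roots of $r$. Taking $s=r'$ gives $\iota(\tau)\le d/2$. By Euler's lemma, the dual of $\Z[y]$ under the trace form is $r'(y)^{-1}\Z[y]$, and the trace of $s(y)/r'(y)$ is the leading coefficient of $s$. So $\iota(\tau)$ is also the least trace of a totally positive element of this dual.

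The \emph{height} of a rational function $f=A/B$, with $A$ and $B$ coprime in $\Z[z]$, is
\[
h(f)=\int_\T\log\max(|A|,|B|).
\]
A common factor of $A$ and $B$ in $\Z[z]$ could only increase the integral. Hence
\begin{equation}\label{E:height}
h(fg)\le h(f)+h(g),\qquad h(f+g)\le h(f)+h(g)+\log2.
\end{equation}
We say that $f$ \emph{defines} $\tau$ if $A$ is a Salem polynomial for $\tau$ multiplied by some $cz^e$.

\subsection{Salem families}
For a Laurent polynomial $F$ in $z$ and $\bw=(w_1,\dots,w_k)$, and for $\bn\in\Z^k$, put
\[
F_\bn(z)=F(z,z^{n_1},\dots,z^{n_k}).
\]
A \emph{Salem family} is an irreducible $F\in\Z[z,\bw]$, with $k\ge1$ and involving every $w_i$, such that:
\begin{itemize}
\item[(F1)] $F(1/z,1/w_1,\dots,1/w_k)$ is $\pm F$ times a Laurent monomial;
\item[(F2)] $F(z,\bo)=A^*(z)$, where $A$ is the minimal polynomial of some $\theta\in S$;
\item[(F3)] $F$ has no zeros in $\T\times\D^k$.
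\end{itemize}
A Salem number $\tau$ \emph{belongs to} $F$ if $\pm F_\bn$ is a Salem polynomial for $\tau$ for some $\bn$ with positive entries. Salem's own construction is the case $F=A^*(z)\pm w_1A(z)$, with $A$ nonreciprocal.

\subsection{The main theorem}

\begin{theorem}\label{T:main}
For any set $\cT$ of Salem numbers, the following are equivalent.
\begin{itemize}
\item[(a)] Both $\tau$ and $\iota(\tau)$ are bounded on $\cT$.
\item[(b)] There is an $X$ such that the minimal polynomial $R$ of each $\tau\in\cT$ satisfies $(z^2+1)R=zA+A^*$, where $A$ is a Pisot polynomial for some $\theta\in(\tau,X]$.
\item[(c)] There is an $X$ such that each $\tau\in\cT$ has a Salem polynomial of the form $2(z-1)P-(z+1)Q$, where $Q/P$ is an interlacing quotient and $P$, $Q$ are monic with no real root above $X$.
\item[(d)] There is an $X$ such that each $\tau\in\cT$ is defined by a rational function of height at most $X$.
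\item[(e)] The shortness is bounded on $\cT$.
\item[(f)] There is a finite set of Salem families such that all but finitely many $\tau\in\cT$ belong to one of them.
\end{itemize}
\end{theorem}

The polynomial in (c) is obtained by clearing denominators in (\ref{E:types}).

\begin{theorem}\label{T:constructions}
For every $X$, the set $\cI\cap(1,X]$ satisfies the conditions of Theorem \ref{T:main}.
\end{theorem}

We shall prove (a)$\Rightarrow$(b)$\Rightarrow$(c) in \S\ref{S:typeIV}, (c)$\Rightarrow$(d)$\Rightarrow$(e) in \S\ref{S:heights}, (e)$\Leftrightarrow$(f) in \S\ref{S:families}, and (e)$\Rightarrow$(a) in \S\ref{S:converse}. Theorem \ref{T:constructions} is proved in \S\ref{SS:quotients}.

\section{All Salem numbers via type 2 interlacing}\label{S:typeIV}

Boyd \cite[Theorem 4.1]{Bo} showed that (\ref{E:Boyd}) below always has a solution. We need a solution for which $\theta$ is controlled on both sides.

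\begin{theorem}\label{T:typeIV}
Let $\tau$ be a Salem number with minimal polynomial $R$.

(i) There is a Pisot polynomial $A$, for a number $\theta$, such that
\begin{equation}\label{E:Boyd}
(z^2+1)R(z)=zA(z)+A^*(z)
\end{equation}
and $\tau<\theta<9\,\iota(\tau)(\tau+1)^2$.

(ii) Whenever (\ref{E:Boyd}) holds with $\theta>\tau$, the polynomials $P=(z^2A-A^*)/(z-1)$ and $Q=zA-A^*$ give a type $2$ SS-interlacing quotient $Q/P$. They have no real root above $2\theta$, and
\[
2(z-1)P-(z+1)Q=(z-1)(z^2+1)R.
\]
In particular, every Salem number has type IV.
\end{theorem}

\begin{proof}
(i) Choose a totally positive $\lambda$ of trace $\iota(\tau)$ in the dual of $\Z[y]$, where $y=\tau+1/\tau$. For each conjugate $\gamma$ of $\tau$, let $\lambda_\gamma$ be the corresponding conjugate of $\lambda$. The numbers $c_j=\sum_\gamma\lambda_\gamma\gamma^j$ are integers, $c_0=2\iota(\tau)$, and $c_j\to\infty$. Let $n\ge1$ be least with $c_n\ge c_0$. Then $c_0\ge c_{n-1}>\lambda_\tau\tau^{n-1}-c_0$.

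Let $\Gamma$ consist of the conjugates of $\tau$ and the points $\pm i$. Give these the weights
\[
\omega_\gamma=\lambda_\gamma(2-\gamma^n-\gamma^{-n}),\qquad \omega_{\pm i}=\tfrac12+c_n-c_0.
\]
The weights have sum $1$, and $\sum_\Gamma\omega_\gamma\gamma^j\in\Z$ for all $j\in\Z$. They are positive on $\T$, while $\omega_\tau=\omega_{1/\tau}=-\kappa$ with $0<\kappa<2c_0\tau$. Define
\begin{equation}\label{E:H}
H(z)=\sum_{\gamma\in\Gamma}\omega_\gamma\frac{\gamma+z}{\gamma-z}
=\Bigl(\frac1z-z\Bigr)\sum_{\gamma\in\Gamma}\frac{\omega_\gamma}{z+1/z-\gamma-1/\gamma}.
\end{equation}
Then $H\in1+2z\Z[[z]]$, $H(1/z)=-H(z)$ and $H(1)=0$.

In the first sum, the terms with $\gamma\in\T$ have positive real part in $\D$. The sum of the other two terms is continuous near $\T$ and purely imaginary on $\T$. So $\Re(H+1)>0$ on $|z|=\rho$ for all $\rho<1$ close to $1$. By the argument principle, $H+1$ has as many zeros as poles in $\D$, namely one. Since $H(0)=1$ and $H\to-\infty$ as $z$ increases to $1/\tau$, the zero is $1/\theta$ for some $\theta>\tau$.

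The function $\varphi=(H-1)/(H+1)$ lies in $z\Z[[z]]$ and has modulus $1$ on $\T$. Its only pole in the closed disc is a simple pole at $1/\theta$. By Fatou's lemma \cite{Sa}, its denominator can be taken in $\Z[z]$ with constant term $1$. Thus $\theta$ is a Pisot number, and the denominator is $A_0^*$, where $A_0$ is the minimal polynomial of $\theta$. From $\varphi(z)\varphi(1/z)=1$, $\varphi(0)=0$ and $\varphi(1)=-1$ we get $\varphi=-zA/A^*$, with $A=z^eA_0$ and $e\ge0$. Hence $H=(A^*-zA)/(A^*+zA)$ in lowest terms, and comparing poles gives (\ref{E:Boyd}).

The weights on $\T$ have sum $1+2\kappa$, and $H(1/\theta)<0$. With $x=\theta+1/\theta$, the second form of (\ref{E:H}) therefore gives $(1+2\kappa)/(x+2)<2\kappa/(x-y)$. So
\[
\theta<x<y+2\kappa(y+2)<y+4c_0(\tau+1)^2<9\,\iota(\tau)(\tau+1)^2.
\]

(ii) By \cite[Theorem 6.3]{MS}, the quotient $Q/P$ formed in this way from a Pisot polynomial is an interlacing quotient. Now $A^*(\theta)=(\theta^2+1)R(\theta)>0$. So $P$ and $Q$ are negative at $\theta$, each has a root above $\theta$, and the interlacing is SS. At the root $\sigma>\theta$ of $Q$ we have $P(\sigma)=\sigma A(\sigma)>0$, so the type is $2$. Since $|A|=|A^*|$ on $\T$, both $m(P)$ and $m(Q)$ are at most $\log2\theta$, which bounds the roots. The last identity follows from (\ref{E:Boyd}) on expanding.
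\end{proof}

This gives (a)$\Rightarrow$(b)$\Rightarrow$(c). For an example, take $R=z^4-z^3-z^2-z+1$ and $\lambda=y/(2y-1)$. Then $n=2$, and the proof yields $A=z^5-4z^4-z^3-z^2+z+3$.

\section{Short polynomials via heights}\label{S:heights}

\subsection{A short multiple}
Cantor \cite{Ca} proved that an integer power series of bounded characteristic in $\D$ is rational. The next lemma is a uniform version for rational functions, and its proof is modelled on the pigeonhole arguments of Thue and Pisot. We use a theorem of Vaaler \cite{Va}: if $M$ is a real matrix with $0<\det(M^{\mathsf T}M)\le1$, then $\|M\mathbf x\|_\infty\le1$ for some nonzero integer vector $\mathbf x$.

\begin{lemma}\label{L:multiple}
For every $X\ge0$ there is an $L$ with the following property. If $A$ and $B$ are nonzero and coprime in $\Z[z]$, and $h(A/B)\le X$, then $WA$ and $WB$ have length at most $L$ for some nonzero $W\in\Z[z]$.
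\end{lemma}

\begin{proof}
It is enough to find $U,V\in\Z[z]$ of bounded length, not both zero, with $UA+VB=0$. Put
\[
\varepsilon=e^{-X}/3,\qquad \kappa=\varepsilon^3/4,\qquad \eta=\varepsilon^4/8.
\]
By the Fej\'er--Riesz theorem, $|A|^2+|B|^2=|C|^2$ on $\T$ for a real polynomial $C$ with no zeros in the closed disc. We have $|C(0)|=e^{m(C)}\le\sqrt2e^X$. The power series $u=A/C$ and $v=B/C$ have coefficients with $\sum_n(u_n^2+v_n^2)=1$. If $UA+VB\ne0$, then the first nonzero coefficient of $Uu+Vv$ has modulus at least $1/|C(0)|>2\varepsilon$. So we need only make every coefficient of $Uu+Vv$ at most $2\varepsilon$ in modulus.

Choose sets $I_1\subset I_2\subset\cdots$, where $I_s$ consists of $s$ indices at which $u_n^2+v_n^2$ is largest. Outside $I_s$ we have $|u_n|,|v_n|\le s^{-1/2}$. Define $s_0=1$ and
\[
s_{i+1}=\bigl\lceil(2\cdot30^{s_i}/\kappa\varepsilon)^2\bigr\rceil.
\]
For some $i\le\eta^{-2}$, the sum of $u_n^2+v_n^2$ over $I_{s_{i+1}}\setminus I_{s_i}$ is at most $\eta^2$. Put $s=s_i$, which is bounded in terms of $X$. Let $\tilde u$ and $\tilde v$ be the parts of $u$ and $v$ supported on $I_{s_{i+1}}$.

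Let $E_l$ be the set of sums of at most $l$ elements of $I_s$, with repetition allowed. Then
\[
|E_{10s}|\le\binom{11s}{s}<30^s<(3/2)^{10s}.
\]
So for some $l<10s$ the set $E=E_l$ has $p\le30^s$ elements and satisfies $|E+I_s|\le3p/2$.

We take $U$ and $V$ supported on $E$, which gives $2p$ unknown coefficients. Let $M$ be the matrix of the following linear forms: $\kappa$ times each unknown, and $\varepsilon^{-1}$ times each coefficient of $U\tilde u+V\tilde v$. The squares of the entries in the rows of the second kind have sum at most $p/\varepsilon^2$. For those rows whose index lies outside $E+I_s$, the sum is at most $p\eta^2/\varepsilon^2$.

The rows with index in $E+I_s$ all vanish on a subspace of dimension $q=\lceil p/2\rceil$. Extend an orthonormal basis of this subspace to one of $\R^{2p}$, and note that $p\le2p-q\le3q$. Hadamard's inequality and the inequality of the means give
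\[
\det(M^{\mathsf T}M)\le\Bigl(\kappa^2+\frac{2\eta^2}{\varepsilon^2}\Bigr)^{q}\Bigl(\kappa^2+\frac1{\varepsilon^2}\Bigr)^{2p-q}
\le\Bigl(\frac{3\varepsilon^6}{32}\Bigr)^q\Bigl(\frac2{\varepsilon^2}\Bigr)^{3q}<1.
\]
Vaaler's theorem now provides $(U,V)\ne(0,0)$, of total length at most $2\cdot30^s/\kappa$, such that the coefficients of $U\tilde u+V\tilde v$ have modulus at most $\varepsilon$. By the choice of $s_{i+1}$, so do those of $U(u-\tilde u)+V(v-\tilde v)$.
\end{proof}

\subsection{Making the multiplier cyclotomic}\label{SS:generic}
Call a sequence $(\bn_j)$ in $\Z^k$ \emph{generic} if $|\ba\cdot\bn_j|\to\infty$ for every nonzero $\ba\in\Z^k$. A fixed nonzero vector of $\Z^{k+1}$ is then orthogonal to $(1,\bn_j)$ for only finitely many $j$. In particular, for large $j$ the monomials of a fixed $F$ give distinct powers of $z$ in $F_{\bn_j}$. We use two known results about generic sequences and nonzero Laurent polynomials $F$, $E$ in $z,\bw$ over $\Q$.
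\begin{itemize}
\item[(BZ)] If $F$ and $E$ are coprime, then for large $j$ every common nonzero root of $F_{\bn_j}$ and $E_{\bn_j}$ is a root of unity. This is the theorem of Bombieri and Zannier \cite[Appendix]{Sc}; see also \cite{BMZ}.
\item[(L)] We have $m(F_{\bn_j})\to m(F)$. This is Lawton's theorem \cite[Theorem 2]{La}.
\end{itemize}
The following device is standard; compare \cite{Sm} and \cite{FGS}.

\begin{lemma}\label{L:lift}
Let $f_j,g_j\in\Z[z]$ have bounded length. After passing to a subsequence, we can write $f_j=F_{\bn_j}$ and $g_j=E_{\bn_j}$, where $F$ and $E$ are fixed integer Laurent polynomials and $(\bn_j)$ is generic in some $\Z^k$, $k\ge0$.
\end{lemma}

\begin{proof}
On a subsequence the lists of nonzero coefficients are constant. Using one variable for each term then gives such a representation, except perhaps for genericity. Among all representations of all subsequences, take one with $k$ least. If it is not generic, then $\ba\cdot\bn_j$ is constant on a subsequence for some primitive $\ba$. After a change of basis, the last entry of $\bn_j$ is a constant $c$ there. Substituting $w_k=z^c$ reduces $k$, a contradiction.
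\end{proof}

\begin{theorem}\label{T:height}
In Lemma \ref{L:multiple} we may take $W$ to be cyclotomic, at the cost of increasing $L$.
\end{theorem}

\begin{proof}
Otherwise there are pairs $(A_j,B_j)$ of height at most $X$ for which the least possible $L$ tends to infinity. Take $W_j$ from Lemma \ref{L:multiple}, and apply Lemma \ref{L:lift} to $W_jA_j$ and $W_jB_j$. Divide the resulting $F$ and $E$ by their greatest common divisor. We still have $F_{\bn_j}/E_{\bn_j}=A_j/B_j$, so $F_{\bn_j}=K_jA_j$ and $E_{\bn_j}=K_jB_j$ with $K_j\in\Z[z,1/z]$. By (BZ), for large $j$ the factor $K_j$ is a cyclotomic polynomial times some $cz^e$. Removing $cz^e$ leaves cyclotomic multiples of $A_j$ and $B_j$ that are no longer than $F$ and $E$, a contradiction.
\end{proof}

This gives (d)$\Rightarrow$(e).

\subsection{The height of an interlacing quotient}\label{SS:quotients}

\begin{lemma}\label{L:quotient}
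Every interlacing quotient satisfies $h(Q/P)\le\max\bigl(m(P),m(Q)\bigr)+3$.
\end{lemma}

\begin{proof}
On $\T$ we have $\log|Q/P|=m(Q)-m(P)+u$, where $u=\sum\pm\log|1-\bar\gamma z|$. Here $\gamma$ runs over the roots of $Q$ (with sign $+$) and of $P$ (with sign $-$), any root above $1$ being replaced by its inverse. Each term has mean zero and $L^2$ norm at most $\pi/\sqrt{12}$.

After at most four terms are discarded, the remaining roots lie on $\T$ and alternate. (In the case CS we discard $\sigma^{\pm1}$ and two roots of $Q$ at or next to $1$.) They are then the endpoints of disjoint arcs. The nonconstant Fourier coefficients of their contribution to $u$ are, in modulus, $\pi$ times those of the indicator function of the union of the arcs. So this contribution has norm at most $\pi/2$, and $\|u\|_2\le\pi/2+4\pi/\sqrt{12}<6$. As $u$ has mean zero, its positive part has integral at most $3$. The lemma follows, since $h(Q/P)\le m(P)+\int\log^+|Q/P|$.
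\end{proof}

In condition (c), the function $2(z-1)-(z+1)Q/P$ defines $\tau$. So (c)$\Rightarrow$(d) follows from Lemma \ref{L:quotient} and (\ref{E:height}).

\begin{proof}[Proof of Theorem \ref{T:constructions}]
We verify (d). Let $\tau\in\cI$. Then $t_0=\tau+2+1/\tau$ is the only solution in $(4,\infty)$ of the relevant equation of \S\ref{SS:MS}. We show that it is a simple solution, and that $N$ and the real roots of $P$ and $Q$ are bounded in terms of $t_0$. The difference of the two sides of the equation then defines $\tau$, and has bounded height by Lemma \ref{L:quotient} and (\ref{E:height}).

First take $G=1$, with all $\lambda_i$ positive. Then $G'<0$, and $G$ falls from $+\infty$ to $0$ to the right of its largest pole. So $t_0$ is simple and exceeds every pole, and $1=G(t_0)\ge N/t_0$. Any root of $Q$ above $1$ is smaller than that of $P$, so it too is bounded. Types I, II and III are handled in the same way, using $N=1$ and the equation $tG=1+\sum\lambda_it_i/(t-t_i)=2$.

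Next take (\ref{E:product}), and put $x=\sqrt t$. The equation is $\psi_1\psi_2=1$, where $\psi_i=xG_i-x$ in the first case and $\psi_i=xG_i$ in the second. These functions of $x>2$ have negative derivatives, and they have the same sign at the solution, which is therefore simple. In the first case they are both negative there, since otherwise their product would go on to vanish and then tend to $+\infty$, giving a second solution. Hence $N_i\le t_0G_i(t_0)<t_0$. In the second case $N_1N_2\le t_0^2G_1(t_0)G_2(t_0)=t_0$.

Finally take $G=1$ with type $2$ interlacing. Write $G=G_0+\lambda/(t_*-t)$, where $\lambda>0$ and $G_0$ has its poles in $[0,4)$, with positive residues of sum $\Lambda=N+\lambda$. Put $a=G_0(4)$. Then $\Lambda/4\le a<G(4)<1$, so $N<\Lambda<4$. On $(4,t_*)$ the function $G$ is convex and tends to $+\infty$. Thus $t_0$ lies in this interval and is simple. Since $G_0(t_0)\le4a/t_0$, we have
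\[
a+\frac{\lambda}{t_*-4}<1=G(t_0)\le\frac{4a}{t_0}+\frac{\lambda}{t_*-t_0}.
\]
This gives $(t_*-4)(t_*-t_0)<\lambda t_0/a<4t_0$, and so $t_*<2t_0$. At the zero $t_Q>t_*$ of $G$ we have $\lambda/(t_Q-t_*)=G_0(t_Q)\ge\Lambda/t_Q$, whence $t_Q\le\Lambda t_*/N<8t_0$.
\end{proof}

\section{Salem families via short polynomials}\label{S:families}

\begin{lemma}\label{L:count}
Let $F\in\Z[z,\bw]$ satisfy (F3), with $F(0,\bo)\ne0$, and let $\bn$ have positive entries. For $\mathbf u\in\D^k$, the polynomial $F(z,u_1z^{n_1},\dots,u_kz^{n_k})$ has as many zeros in $\D$ as $F(z,\bo)$. The polynomial $F_\bn$ has at most that many.
\end{lemma}

\begin{proof}
By (F3), no zero meets $\T$ as $\mathbf u$ moves in $\D^k$. For the last statement, let $\mathbf u\to(1,\dots,1)$ and use Hurwitz's theorem.
\end{proof}

If $F$ is a Salem family and all the $n_i$ are large, it follows that $F_\bn$ has exactly one zero in $\D$, close to $1/\theta$. By (F1), the inverse of this zero is a Salem number or a quadratic Pisot number. We now show that all infinite sequences of short Salem polynomials come about in this way.

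\begin{proposition}\label{P:family}
Let $(\tau_j)$ be a sequence of distinct Salem numbers of bounded shortness. After passing to a subsequence, there are a Salem family $F$ and a generic sequence $(\bn_j)$, with positive entries, such that $\pm F_{\bn_j}$ is a Salem polynomial for $\tau_j$. Moreover $\tau_j$ tends to the Pisot number $\theta$ of (F2).
\end{proposition}

\begin{proof}
We pass to subsequences without further comment. Apply Lemma \ref{L:lift} to Salem polynomials of bounded length for the $\tau_j$. The resulting Laurent polynomial has an irreducible factor $F$ with $F_{\bn_j}(\tau_j)=0$ for all $j$. Each $F_{\bn_j}$ is then a Salem polynomial for $\tau_j$ times some $\pm z^e$. Write $F=\sum_\ba f_\ba(z)\bw^\ba$. At least two exponents $\ba$ occur, because the $\tau_j$ are distinct.

We first normalise $F$. We may assume that $\ba\cdot\bn_j$ is least at the same $\ba$ for all $j$. Multiplying $F$ by a signed monomial, we arrange that this $\ba$ is $\bo$, that $f_\bo\in\Z[z]$, and that $f_\bo(0)>0$. For the other exponents $\ba\cdot\bn_j\to+\infty$. So $f_\bo(0)$ is the lowest coefficient of $F_{\bn_j}$, and must equal $1$.

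The $\bn_j$ lie in the rational polyhedral cone on which all the forms $\ba\cdot\bn$ are nonnegative. This cone is a finite union of cones each generated by part of a basis of $\Z^k$ \cite[\S2.6]{Fu}. We may assume that one of them contains every $\bn_j$, and by genericity it is generated by a whole basis. In these coordinates the exponents $\ba$ have nonnegative entries, and the entries of $\bn_j$ tend to $+\infty$. Now replace each $w_i$ by $z^cw_i$ for a large fixed $c$, subtract $c$ from the entries of $\bn_j$, and drop any absent variables. Then $F$ is an irreducible element of $\Z[z,\bw]$ with $F(z,\bo)=f_\bo(z)$. Each $F_{\bn_j}$ is reciprocal up to sign, and its top term comes from a fixed monomial of $F$. By genericity, (F1) follows.

The $\tau_j$ are bounded by the lengths, so we may assume that $\tau_j\to\theta\ge1$. Also $F_{\bn_j}\to f_\bo$ locally uniformly in $\D$. By Hurwitz's theorem, $f_\bo$ has no zero in $\D$ if $\theta=1$, and has just a simple zero at $1/\theta$ if $\theta>1$. In both cases Jensen's formula and (L) give
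\begin{equation}\label{E:equal}
m(f_\bo)=\log\theta=\lim m(F_{\bn_j})=m(F).
\end{equation}

For a nonzero polynomial $g(\bw)$, the Poisson integral of $\log|g|$ over $\T^k$ exceeds $\log|g|$ by a nonnegative superharmonic function on $\D^k$. Hence $m(g)\ge\log|g(\bo)|$, and if equality holds then $g$ has no zero in $\D^k$. Apply this to $g=F(z,\cdot)$ for $z\in\T$. By (\ref{E:equal}), equality holds for almost all $z$. So, by Hurwitz's theorem, for every $z\in\T$ the polynomial $F(z,\cdot)$ either has no zero in $\D^k$ or vanishes identically. The second alternative would give the $f_\ba$ a common factor, contrary to irreducibility. This proves (F3), and in particular $f_\bo$ has no zero on $\T$.

Since $F_{\bn_j}$ has a zero in $\D$, Lemma \ref{L:count} shows that $f_\bo$ has one too, and so $\theta>1$. Thus $f_\bo$ has constant term $1$, and $1/\theta$ is its only zero in the closed disc. This is (F2).
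\end{proof}

We can now prove (e)$\Leftrightarrow$(f). The Salem families form a countable set, which we enumerate. If (e) held and (f) failed, we could choose distinct $\tau_j\in\cT$ with $\tau_j$ belonging to none of the first $j$ families. This contradicts Proposition \ref{P:family}. Conversely (f) implies (e), because $F_\bn$ is no longer than $F$.

\section{Bounded interlacing via Salem families}\label{S:converse}

In this section $F$, $\bn_j$, $\tau_j$ and $\theta$ are as in Proposition \ref{P:family}. We drop the index $j$. All estimates refer to $j\to\infty$, and implied constants may depend on $F$. On a subsequence, after renumbering, the largest entry of $\bn$ is $n_k=\nu$. Write $F_\bn=\pm RK$, where $R$ is the minimal polynomial of $\tau$ and $K$ is cyclotomic. The degree $d$ of $R$ is $O(\nu)$.

\subsection{Cyclotomic factors}
We shall obtain positive weights at the roots of $F_\bn$, and must then remove those at the roots of $K$. The next lemma allows us to do this at small cost. It relies on Mann's theorem \cite{Ma}. Suppose that a linear combination of at most $L$ roots of unity, with nonzero rational coefficients, vanishes, and that no proper subsum vanishes. Then the ratios of these roots of unity have order dividing the product of the primes up to $L$.

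\begin{lemma}\label{L:cyclotomic}
The polynomial $K$ divides a product $Y$ of boundedly many binomials $z^l-1$, with $\deg Y=o(\nu)$.
\end{lemma}

\begin{proof}
Put $\mathbf x=(z,\bw)$ and $\tilde\bn=(1,\bn)$. Let $F=\sum c_\ba\mathbf x^\ba$ have $L$ terms, and let $M$ be the product of the primes up to $L$. For a root $\zeta$ of $K$, split the vanishing sum $\sum c_\ba\zeta^{\ba\cdot\tilde\bn}$ into minimal vanishing subsums. Let $\Lambda\subset\Z^{k+1}$ be generated by the differences of exponents lying in a common subsum. There are finitely many possibilities for $\Lambda$, independently of $j$, and $\Lambda\ne0$.

Suppose that $\Lambda\subset\Z\mathbf e$ for a primitive vector $\mathbf e$. The part of $F$ corresponding to each subsum is then a monomial times a polynomial in $\mathbf x^{\mathbf e}$ that vanishes at $\zeta^{\mathbf e\cdot\tilde\bn}$. So $F$ is divisible by a nonconstant cyclotomic polynomial in $\mathbf x^{\mathbf e}$. Irreducibility gives $m(F)=0$, contradicting (\ref{E:equal}). Hence $\Lambda$ contains two independent vectors $\ba$ and $\ba'$, which we fix for each $\Lambda$.

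Let $l_\Lambda$ be the positive generator of the group $\Lambda\cdot\tilde\bn$. Write $\ba\cdot\tilde\bn=ul_\Lambda$ and $\ba'\cdot\tilde\bn=u'l_\Lambda$. The nonzero vector $u'\ba-u\ba'$ is orthogonal to $\tilde\bn$ and has size $O(\nu/l_\Lambda)$. Genericity therefore forces $l_\Lambda=o(\nu)$. By Mann's theorem, $\zeta^{Ml_\Lambda}=1$. A nonzero root of a polynomial with $L$ terms has multiplicity less than $L$. So we may take $Y=\prod_\Lambda(z^{Ml_\Lambda}-1)^L$, the product being over the possible $\Lambda$ of rank at least $2$.
\end{proof}

\subsection{An interlacing polynomial}
The use of a partial logarithmic derivative in the next proof follows Rubin \cite{Ru}, who treats two-variable families.

\begin{proposition}\label{P:iota}
Along the sequence above, $\iota(\tau)$ is bounded.
\end{proposition}

\begin{proof}
Let $E=w_k\,\partial F/\partial w_k$. For each conjugate $\gamma$ of $\tau$, put
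\[
\omega_\gamma=\frac{E_\bn(\gamma)}{\gamma F_\bn'(\gamma)}.
\]
The polynomials $F$ and $E$ are coprime, so $\omega_\gamma\ne0$ for large $j$, by (BZ).

Fix $\rho\in(1/\theta,1)$. For $n_0\ge1$ and $\mathbf u\in\D^k$, the polynomial $F(z,z^{n_0}\mathbf u)$ has exactly one zero in $\D$, by Lemma \ref{L:count}. By Rouch\'e's theorem we can fix $n_0$ so large that this zero always lies in $|z|<\rho$. Thus
\begin{equation}\label{E:zerofree}
F(z,\bw)\ne0\quad\text{if }\rho\le|z|<1\text{ and }|w_i|<|z|^{n_0}\text{ for all }i.
\end{equation}
Take $j$ so large that every $n_i$ exceeds $n_0$, and let $\gamma\in\T$ be a conjugate of $\tau$. It is a simple root of $F_\bn$. So for small complex $s$, the polynomial $F(z,z^{n_1},\dots,z^{n_{k-1}},e^sz^\nu)$ has a root
\[
z(s)=\gamma\exp\bigl(-\omega_\gamma s+o(s)\bigr)\qquad(s\to0,\ j\text{ fixed}).
\]
Let $s\to0$ along a ray on which $\Re(\omega_\gamma s)>0$. Then $\rho\le|z(s)|<1$, and (\ref{E:zerofree}) forces $|e^sz(s)^\nu|\ge|z(s)|^{n_0}$. Hence
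\[
\Re s\ge(\nu-n_0)\Re(\omega_\gamma s)\quad\text{whenever }\Re(\omega_\gamma s)>0.
\]
It follows that $\omega_\gamma$ is real, and that
\begin{equation}\label{E:omega}
0<\omega_\gamma\le\frac1{\nu-n_0}.
\end{equation}

In particular $\omega_\gamma=\omega_{\bar\gamma}=\omega_{1/\gamma}$. By Galois conjugation $\omega_\tau=\omega_{1/\tau}$, so this number lies in $\Q(y)$, where $y=\tau+1/\tau$. Since $w_k$ divides $E$, and $F_\bn'(1/\tau)$ tends to $f_\bo'(1/\theta)\ne0$, we have $\omega_\tau=O(\tau^{-\nu})$.

Take $Y$ from Lemma \ref{L:cyclotomic}, and put
\[
\lambda=2\,\omega_\tau Y(\tau)Y(1/\tau)\in\Q(y).
\]
We have $F_\bn'(\tau)=\pm R'(\tau)K(\tau)$, where $K$ divides $Y$, and $\tau$ is a unit of $\Z[\tau]$. Therefore $\lambda/2$ lies in $R'(\tau)^{-1}\Z[\tau]$, the dual of $\Z[\tau]$. So $\lambda$ lies in the dual of $\Z[y]$.

The other conjugates of $\lambda$ are the numbers $2\omega_\gamma|Y(\gamma)|^2$ with $\gamma\in\T$. By (\ref{E:omega}) they are positive and $O(1/\nu)$. Also $0<|\lambda|=O(\tau^{\deg Y-\nu})$, which tends to $0$. If $\lambda<0$, we multiply it by $2-y$, a bounded negative number whose other conjugates lie in $(0,4)$. Either way we obtain a totally positive element of the dual of $\Z[y]$ with trace $O(1+d/\nu)=O(1)$.
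\end{proof}

If (e) holds then $\cT$ is bounded. A sequence in $\cT$ with $\iota(\tau_j)\to\infty$ would contradict Propositions \ref{P:family} and \ref{P:iota}. Hence (e)$\Rightarrow$(a), and the proof of Theorem \ref{T:main} is complete.

\section{Pisot numbers as limit points}\label{S:limits}

\subsection{Exponential approximation}

\begin{theorem}\label{T:close}
Let $\cT$ satisfy the conditions of Theorem \ref{T:main}. There are constants $C,c>0$ such that every $\tau\in\cT$ of degree $d$ is within $Ce^{-cd}$ of a Pisot number.
\end{theorem}

There are only finitely many Salem numbers of bounded size and degree, and $S$ is closed. So all limit points of $\cT$ are Pisot numbers. By Theorem \ref{T:constructions} the same holds for $\cI$.

\begin{proof}
Otherwise there are $\tau_j\in\cT$, of degrees $d_j$, whose distance from $S$ exceeds $je^{-d_j/j}$. These distances are at most $1$, so $d_j\to\infty$, and we may assume that we are in the situation of \S\ref{S:converse}.

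Let $E=F(z,w_1,\dots,w_{k-1},0)$. Then $E_\bn$ has constant term $1$, tends to $f_\bo$ locally uniformly in $\D$, and has at most one zero there, by Lemma \ref{L:count}. For large $j$ it thus has exactly one, a real zero $1/\theta_j$ with $\theta_j\to\theta$. Now $E_\bn(1/\tau)=E_\bn(1/\tau)-F_\bn(1/\tau)=O(\tau^{-\nu})$, and $f_\bo'(1/\theta)\ne0$. Hence $\theta_j-\tau=O(\tau^{-\nu})$. As $d_j=O(\nu)$, we have a contradiction once we know that $\theta_j\in S$.

The number $\theta_j$ is an algebraic integer whose other conjugates lie in the closed disc. Suppose that $1/\theta_j$ had a conjugate $\alpha\in\T$. For $0<u<1$, the polynomial
\[
w\mapsto F(\alpha,u\alpha^{n_1},\dots,u\alpha^{n_{k-1}},w)
\]
has no zero in $\D$. Its limit as $u\to1$ takes the value $E_\bn(\alpha)=0$ at $w=0$, so it vanishes identically, by Hurwitz's theorem. Thus $\alpha$ is a common root of $E_\bn$ and $F_\bn$, and it is not a root of unity. Since $E$ and $F$ are coprime, this contradicts (BZ) for large $j$.
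\end{proof}

\subsection{Interlacing in mean square}
Let $f=RK_1/K_2$, where $R$ is the minimal polynomial of $\tau\in T$ and $K_1$, $K_2$ are cyclotomic. Let $\sigma_n(f)$ be the sum of the $n$th powers of the zeros of $f$ on $\T$, minus the same sum over its poles. If these zeros and poles interlace, then $\sum\sigma_n^2/n^2$ is bounded, as in the proof of Lemma \ref{L:quotient}. The next theorem asks only for a bound on each dyadic block of this series.

\begin{theorem}\label{T:meansquare}
Let $\cT\subset T$ and $C>0$. Suppose that each $\tau\in\cT$ has a function $f$ as above with
\begin{equation}\label{E:meansquare}
\sum_{n\le N}\sigma_n(f)^2\le CN^2\qquad\text{for all }N\ge1.
\end{equation}
Then every limit point of $\cT$ is a Pisot number.
\end{theorem}

Every set in Theorem \ref{T:main} satisfies this hypothesis. Indeed, for a monic $f$ with $L$ terms, the part of $\T$ where $|f|\le\delta$ has measure $O_L(\delta^{1/(L-1)})$ \cite[Theorem 1]{La}. So $\log|f|$ is bounded in $L^2(\T)$ for Salem polynomials of bounded length, and Parseval's identity bounds $\sum\sigma_n^2/n^2$. But (\ref{E:meansquare}) also allows $|\sigma_n|$ to have order $\sqrt n$ for all $n\le d$, as it does for the eigenvalues of a random unitary matrix of size $d$. In that case $\sum\sigma_n^2/n^2$ grows like $\log d$.

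\begin{proof}
Write $f(z)/f(0)=\prod_{n\ge1}(1-z^n)^{a_n}$ as a formal product, with $a_n\in\Z$. Taking logarithms and applying M\"obius inversion gives $a_n=M_n(\tau)+\Delta_n$, where
\[
M_n(x)=\frac1n\sum_{l\mid n}\mu(n/l)x^l,\qquad
\Delta_n=\sum_{l\mid n}\mu(n/l)\frac ln\,e_l,\qquad e_l=\frac{\sigma_l+\tau^{-l}}l.
\]
By (\ref{E:meansquare}), we have $e_l=O(1)$ and $\sum_{l\le N}l^{1/2}e_l^2=O(N^{1/2})$, with constants depending only on $C$. The Cauchy--Schwarz inequality gives
\[
\Delta_n^2\le\zeta(3/2)\sum_{l\mid n}(l/n)^{1/2}e_l^2.
\]
Sum this over $N\le n<N+J$, where $J\le N$. Each $l\ge J$ divides at most one such $n$, and the $l<J$ contribute $O(J^3N^{-1/2})$. So there is a constant $C'$, independent of $J$ and $\tau$, such that
\begin{equation}\label{E:window}
\sum_{N\le n<N+J}\Delta_n^2\le C'\qquad(N\ge J^6).
\end{equation}
Since $n$ has $O(n^{1/3})$ divisors, for $x\ge1$ we also have
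\[
M_n(x)=x^n/n+O(n^{-2/3}x^{n/2}),\qquad M_n'(x)=x^{n-1}+O(n^{1/3}x^{n/2}).
\]

Suppose first that $\tau\to1$ through $\cT$. Let $N\ge5$ be least with $\tau^N\ge N/2$. Then $N\to\infty$, and $M_{N+i}(\tau)\to1/2$ for each fixed $i\ge0$. As the $a_n$ are integers, (\ref{E:window}) gives $J/4\le C'$ for every $J$, which is impossible.

Now let $\theta>1$ be a limit point. Take pairs $\tau>\tau'$ in $\cT$, both tending to $\theta$, and choose $N$ with $(\tau-\tau')\tau^{N-1}\in[1,\tau)$. We may assume that this quantity tends to some $\lambda\ge1$. We have $N\to\infty$ and $N(\tau-\tau')\to0$. By the mean value theorem,
\[
M_{N+i}(\tau)-M_{N+i}(\tau')\to\lambda\theta^i\qquad(i\ge0).
\]
Apply (\ref{E:window}) to both $\tau$ and $\tau'$, pass to the limit, and then let $J\to\infty$. Writing $\|\cdot\|$ for the distance to the nearest integer, we get $\sum_{i\ge0}\|\lambda\theta^i\|^2\le4C'$. By Pisot's theorem \cite[Chapter I]{Sa}, the convergence of such a series implies that $\theta\in S$.
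\end{proof}

\section{Comparison with the work of Rubin and others}\label{S:comparison}

A Salem number $\tau$ is called \emph{$B$-tame} if there are a real $a$ with $0<|a|\le B$ and a complex measure $\mu$ on $\T$ of variation at most $B$ such that $b_n=a\tau^n+\int z^n\,d\mu$ is an integer for all $n\ge0$. The notion is due to T.~A.~Salem, who proved that for fixed $B$ every limit point of such numbers is a Pisot number; we follow the account in \cite[\S\S1.2, 1.5]{Ru}. A set satisfying (a) is uniformly tame, so for such sets the qualitative consequence of Theorem \ref{T:close} is his. Limit points of Salem numbers were studied earlier by Boyd and Parry \cite{BP}, and a different interlacing description of all Salem numbers is due to Bertin and Boyd \cite{BB}.

For sets of Salem numbers below the smallest Pisot number, Rubin \cite[Theorem 1.1]{Ru} proved the equivalence of eight conditions. His condition (1) is uniform tameness, (5) is the boundedness of $\iota$, and (7) is bounded shortness. Conditions (2)--(4) lie between (5) and (1), as he observes. Condition (6) bounds the number of terms of a Salem polynomial, and on bounded sets it is equivalent to (7) by \cite{DS}. In the same range he also obtained exponential approximation and a description by two-variable families, with more precise information about these families than we give.

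Theorem \ref{T:main} shows that (1)--(7) are equivalent for \emph{every} bounded set of Salem numbers. To see this we need only check that (1) implies (d). The function $g=\sum b_nz^n$ is the sum of $a/(1-\tau z)$ and a Cauchy transform. By Kolmogorov's inequality the transform lies in the Hardy space $H^{1/2}$, with norm $O(B)$. So $g$ is rational, by \cite{Ca}. By Fatou's lemma and Kronecker's theorem its denominator is, up to sign, a Salem polynomial for $\tau$. Thus $1/g$ defines $\tau$, and $h(1/g)=\log\tau+\int\log^+|g|$ is bounded. It follows also that Theorem \ref{T:meansquare} contains T.~A.~Salem's theorem on limit points.

Rubin's condition (8) asks for a single multiplier $(1-z^l)^a$. We do not extend it; Lemma \ref{L:cyclotomic} takes its place in our argument. Families in more than two variables cannot be avoided on the whole range, since a two-variable family has only one limit point, whereas $\cI\cap(1,2]$ has infinitely many.

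For shortness $5$ and $6$, McKee and Smyth \cite{MS2} determined the families explicitly. The implication (e)$\Rightarrow$(f) shows that a finite list of families exists for every shortness.

\section{Final remarks}\label{S:final}

The natural next statement is that $T\cap(1,X]$ itself satisfies the conditions of Theorem \ref{T:main}, for every $X$. By Theorem \ref{T:close} this would prove Boyd's conjecture. It would also show that there is a least Salem number, and that only finitely many lie below $1.3$. We have not been able to prove or disprove it. For a general Salem number of degree $d$ we have only $\iota(\tau)\le d/2$, and what is needed is a bound that depends on $X$ alone. By Theorem \ref{T:meansquare}, the same three conclusions would follow from the estimate (\ref{E:meansquare}) with $C$ depending only on $X$.

Our proofs do not produce the list of families in (f). We also do not know whether, below a given $X$, a single finite list serves for all bounds on the shortness, with only the finite exceptional set changing.

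\end{document}
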